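\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\poly}{poly}

\title{Polynomial removal fails for ordered forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The ordered removal lemma says that if $F$ is a $k$-vertex ordered graph, then every $n$-vertex ordered graph that is $\eps$-far from $F$-free has $\delta_F(\eps)n^k$ copies of $F$. Gishboliner and Tomon conjectured a characterization of the $F$ for which $\delta_F(\eps)$ is polynomial in $\eps$. The open half of their conjecture asserts that this is the case for all ordered forests, and Gishboliner and \v{S}imi\'c verified it for matchings. We prove two results.
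\begin{itemize}
\item The conjecture is false. It fails for an ordered path on $11$ vertices, and for some ordering of every forest that contains nine disjoint four-vertex paths.
\item The conjecture holds for every ordering of every forest with no four-vertex path, that is, for all ordered star forests.
\end{itemize}
The counterexamples come from a layered Ruzsa--Szemer\'edi graph, in which the vertex order makes a forest behave as if it contained triangles.
\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Background and previous results}
An \emph{ordered graph} is a graph with a linear order on its vertices. A \emph{copy} of an ordered graph $F$ in an ordered graph $G$ is an increasing injection $V(F)\to V(G)$ that takes edges to edges. We call an $n$-vertex $G$ \emph{$\eps$-far from $F$-free} if at least $\eps n^2$ edges have to be deleted to destroy all copies of $F$.\footnote{Throughout, $F$ has at least one edge, copies need not be induced, and logarithms are natural.} Alon, Ben-Eliezer and Fischer \cite{ABF} extended the removal lemma of Ruzsa and Szemer\'edi \cite{RS} to this setting: such a $G$ has at least $\delta n^{|V(F)|}$ copies of $F$, where $\delta>0$ depends only on $F$ and $\eps$. Their proof uses regularity and gives a very small $\delta$, and they asked when a polynomial bound is possible.

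\begin{definition}[polynomial removal]
A $k$-vertex ordered graph $F$ has \emph{polynomial removal} if there is a constant $C$ such that, for all $n$ and all $0<\eps\le\frac12$, every $n$-vertex ordered graph that is $\eps$-far from $F$-free has at least $\eps^Cn^k$ copies of $F$.
\end{definition}

For unordered graphs, Alon \cite{Alon} showed that the bound is polynomial exactly when $F$ is bipartite. To state the proposed ordered analogue, define a \emph{homomorphism} of ordered graphs to be a weakly increasing map that takes edges to edges. The \emph{core} of $F$ is the smallest subgraph of $F$ to which $F$ has a homomorphism.

\begin{conjecture}[Gishboliner and Tomon \cite{GT}]\label{conj:GT}
An ordered graph has polynomial removal if and only if its core is a forest.
\end{conjecture}

The conjecture also appears in the survey of Gishboliner and Shapira \cite[Conjecture 4.3]{GS}. Gishboliner and Tomon proved the ``only if'' direction, and reduced the other direction to the statement that every ordered forest has polynomial removal. The main evidence for this statement is the following.

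\begin{theorem}[Gishboliner and \v{S}imi\'c \cite{GSi}]\label{thm:matchings}
Every ordered matching has polynomial removal.
\end{theorem}

Ordered paths were suggested in \cite{GSi} as a next case to consider. A related conjecture, on polynomial removal for ordered binary matrices, was recently disproved by OpenAI \cite{OpenAI}; see also Wang \cite{Wang}. That is an induced problem, in which zeros as well as ones are prescribed, and its solution does not decide Conjecture~\ref{conj:GT}.

\subsection{Not all forests have polynomial removal}
Our first main result disproves Conjecture~\ref{conj:GT}. We measure the failure of polynomial removal as follows.

\begin{definition}[$\alpha$-hard]
A $k$-vertex ordered graph $F$ is \emph{$\alpha$-hard} if there is $c>0$ such that, for all sufficiently small $\eps>0$ and all $n\ge n_0(\eps)$, some $n$-vertex ordered graph is $\eps$-far from $F$-free and has at most
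\[
\exp\big(-c\log^{\alpha}(1/\eps)\big)\cdot n^k
\]
copies of $F$.
\end{definition}

If $F$ is $\alpha$-hard for some $\alpha>1$, then it does not have polynomial removal. In the language of property testing, a uniformly random set of $q$ vertices contains a given copy of $F$ with probability at most $(q/n)^k$, so a random sample must have size super-polynomial in $1/\eps$ in order to find $F$.

\begin{theorem}\label{thm:path}
The ordered path on $\{1,\dots,11\}$ that visits its vertices in the sequence
\[
7,\ 1,\ 5,\ 6,\ 11,\ 4,\ 10,\ 9,\ 3,\ 2,\ 8
\]
is $\frac32$-hard. In particular, Conjecture~\ref{conj:GT} is false.
\end{theorem}

The same proof produces many more counterexamples. For one of them it gives $\alpha=2$, the value that the Ruzsa--Szemer\'edi construction gives for a triangle. We write $P_4$ for the (unordered) path on four vertices.

\begin{theorem}\label{thm:more}
Every forest containing nine vertex-disjoint copies of $P_4$ has a $\frac32$-hard ordering. Moreover, there is a $2$-hard ordered forest on $40$ vertices.
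\end{theorem}

Our starting point is an idea of Gishboliner, Shapira and Wigderson \cite{GSW}. They wanted a super-polynomial bound in an asymmetric removal lemma for a triangle-free graph $H$. A homomorphism from $H$ to a Ruzsa--Szemer\'edi graph satisfies one linear equation for each cycle of $H$, and none of these equations is of use by itself. They showed that for a suitable uniquely colorable $H$ the equations are rigid as a system, by an argument that spreads agreement from one part of $H$ to the next. Assuming a conjecture of Ruzsa, this gives a host graph admitting only trivial homomorphisms from $H$, whose blowups therefore have few copies of $H$.

We too build a host in which all homomorphisms from $F$ collapse. A forest has no cycles, however, and so at first it yields no equations at all. We use the order to create them. The vertices of our host are sequences of \emph{layers}, ordered lexicographically, and the $s$th layers of two parts form a Ruzsa--Szemer\'edi graph together with the $(s-1)$st layer of a third part. Suppose we know that, within each of certain intervals of $F$, the images of all vertices agree in their first $s-1$ layers. Then a path $c,a,b,c'$ with both ends in one such interval acts as a triangle in the $s$th of these graphs. This determines the difference between the $s$th layers of $a$ and $b$. If the middle edges of two such paths are nested, one inside the other, then the order turns the two equal differences into agreement in the $s$th layer. This in turn creates the triangles needed for the next layer. Only three-term progressions arise, so Behrend's theorem \cite{Behrend} suffices and the result is unconditional.

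\subsection{An efficient removal lemma for star forests}
The argument just sketched needs paths with four vertices. Our second main result shows that they are necessary for any counterexample. A \emph{star forest} is a forest with no $P_4$; its components are stars and isolated vertices.

\begin{theorem}\label{thm:stars}
Every ordered star forest has polynomial removal.
\end{theorem}

This extends Theorem~\ref{thm:matchings}, though with a larger exponent. Like the proof in \cite{GSi}, ours cleans the graph with respect to nested interval partitions. The new difficulty is that the center of a star cannot in general be moved while its leaves stay in place. We handle it by repeatedly restricting a family of edge-disjoint copies, in the spirit of the argument for odd cycles in \cite{GSW}. Theorems~\ref{thm:more} and~\ref{thm:stars} together give a dichotomy.

\begin{corollary}
Let $\mathcal F$ be a family of forests that is closed under disjoint unions. All orderings of all members of $\mathcal F$ have polynomial removal if and only if $\mathcal F$ consists of star forests.
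\end{corollary}

\paragraph{Paper organization:}
Section~\ref{sec:hard} proves Theorems~\ref{thm:path} and~\ref{thm:more}, except for the verification that the forests in question satisfy a certain combinatorial condition. This verification is carried out in Section~\ref{sec:examples}. Theorem~\ref{thm:stars} is proved in Section~\ref{sec:stars}, and Section~\ref{sec:conclusion} lists some open problems.

\section{Proof of Theorems \ref{thm:path} and \ref{thm:more}}\label{sec:hard}
The proof has three steps. In Section~\ref{subsec:locked} we isolate the property of $F$ that we use. In Section~\ref{subsec:host} we construct the host graph as the support of a random clique, and show that no edge is too likely to lie in this clique. In Section~\ref{subsec:collapse} we show that all homomorphisms from $F$ to the host collapse, and we deduce the theorems by taking a blowup.

\subsection{Locked ordered graphs}\label{subsec:locked}
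The \emph{interval chromatic number} $\chi_<(F)$ is the least number of parts in a partition of $V(F)$ into intervals that are independent sets; see \cite{PT}. We call $F$ \emph{uniquely colorable} if it has exactly one such partition with $\chi_<(F)$ parts, and we then call these parts its \emph{color classes}. The next definition plays the role that strongly genus-one graphs play in \cite{GSW}.

\begin{definition}[locked graph]\label{def:locked}
Let $m\ge2$. An ordered graph $F$ is \emph{$m$-locked} if it is uniquely colorable and has intervals $A_1,B_1,\dots,A_m,B_m$, each with at least two vertices and lying in $2m$ different color classes, such that the following hold for every $p\in[m]$.
\begin{enumerate}[label=(\roman*)]
\item\label{it:nested} The vertex $\min A_p$ is adjacent to $\max B_p$, and $\max A_p$ is adjacent to $\min B_p$.
\item\label{it:neighbors} For every $q\in[m]\setminus\{p\}$, each of these four vertices has a neighbor in $A_q$.
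\end{enumerate}
\end{definition}

The $2m$ intervals may appear in any order. The neighbors in \ref{it:neighbors} may all be distinct, which is why a locked graph need not contain a cycle.

\begin{proposition}\label{prop:examples}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item\label{it:expath} The path in Theorem~\ref{thm:path} is $2$-locked.
\item\label{it:exnine} Every forest with nine vertex-disjoint copies of $P_4$ has a $2$-locked ordering.
\item\label{it:exforty} There is a $3$-locked ordered forest on $40$ vertices.
\end{enumerate}
\end{proposition}

We postpone the proof to Section~\ref{sec:examples}.

\subsection{A layered Ruzsa--Szemer\'edi construction}\label{subsec:host}
A set $R$ of integers is \emph{progression-free} if $r_1+r_2=2r_3$ with $r_1,r_2,r_3\in R$ implies $r_1=r_2=r_3$. The only outside result we need is the following.

\begin{theorem}[Behrend \cite{Behrend}]\label{thm:behrend}
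There is an absolute constant $C_0$ such that for every integer $N\ge2$, some progression-free $R\subseteq[N]$ has $|R|\ge Ne^{-C_0\sqrt{\log N}}$.
\end{theorem}

Fix an $m$-locked graph $F$ with $k$ vertices and with color classes $W_1<\dots<W_t$. The construction depends on two integers $S\ge2$ and $N_1\ge2$. For $1\le s<S$ put
\[
N_{s+1}=(3N_s)^{m-1},
\]
and for $s\in[S]$ let $R_s\subseteq[N_s]$ be given by Theorem~\ref{thm:behrend}. Let
\[
\Omega=[3N_1]^{m-1}\times\dots\times[3N_S]^{m-1},\qquad M=|\Omega|.
\]
For $w\in\Omega$, we call its component $w^s\in[3N_s]^{m-1}$ the \emph{$s$th layer} of $w$. Layers are compared lexicographically as integer vectors, and two elements of $\Omega$ are compared according to the first layer in which they differ.

For $2\le s\le S$, fix a bijection $[3N_{s-1}]^{m-1}\to[N_s]$, and let $z_s(w)$ be the image of $w^{s-1}$ under it. Also put $z_1(w)=1$. Thus $z_s(w)\in[N_s]$ depends only on the first $s-1$ layers of $w$, and the numbers $z_2(w),\dots,z_S(w)$ determine all layers of $w$ but the last.

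The host graph $\Gamma$ has parts $V_1<\dots<V_t$, each an ordered copy of $\Omega$. We write $X_p$ for the part $V_i$ with $A_p\subseteq W_i$, and $Y_p$ for the part $V_i$ with $B_p\subseteq W_i$. For a vertex $w\in X_p\cup Y_p$, we index the $m-1$ coordinates of $w^s$ by the elements $q\in[m]\setminus\{p\}$ in increasing order, and denote them by $w^s(q)$.

We now choose a random set $K$ with one vertex in each part. For all $s\in[S]$ and all ordered pairs of distinct $p,q\in[m]$, pick $r_{s,p,q}\in R_s$ uniformly and independently. Define $x_p\in X_p$ and $y_p\in Y_p$, one layer at a time, by
\begin{equation}\label{eq:clique}
x_p^s(q)=z_s(x_q)+r_{s,p,q},\qquad y_p^s(q)=2z_s(x_q)+r_{s,p,q}.
\end{equation}
The right-hand sides use only earlier layers, and they lie in $[3N_s]$. The set $K$ consists of these $2m$ vertices, together with an independent uniformly random vertex from each of the other $t-2m$ parts. Two distinct vertices are adjacent in $\Gamma$ if, with positive probability, both lie in $K$. So $K$ is always a clique, and every $V_i$ is an independent set.

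The first lemma is the usual property of the Ruzsa--Szemer\'edi graph \cite{RS}, with a path in the place of a triangle.

\begin{lemma}\label{lem:triangle}
Let $p\ne q$ and $s\in[S]$. Suppose that $a\in X_p$, $b\in Y_p$ and $c,c'\in X_q$ are such that $ca$, $ab$ and $bc'$ are edges of $\Gamma$. If $z_s(c)=z_s(c')=z$, then $b^s(q)=a^s(q)+z$.
\end{lemma}
\begin{proof}
Write $x=a^s(q)$ and $y=b^s(q)$. Each of the three edges lies in some outcome of $K$. Applying \eqref{eq:clique} to these three outcomes gives, respectively,
\[
x-z\in R_s,\qquad 2x-y\in R_s,\qquad y-2z\in R_s.
\]
Since $(2x-y)+(y-2z)=2(x-z)$ and $R_s$ is progression-free, the three numbers are equal. Hence $y=x+z$.
\end{proof}

The second lemma says that $K$ is well spread over the pairs of vertices. Put
\begin{equation}\label{eq:lambda}
\rho=\prod_{s=1}^S\left(\frac{|R_s|}{3N_s}\right)^{m-1},\qquad \lambda=\frac{(3^SN_1)^{m-1}}{\rho^m}.
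\end{equation}

\begin{lemma}\label{lem:spread}
Any two distinct vertices of $\Gamma$ both lie in $K$ with probability at most $\lambda/M^2$.
\end{lemma}
\begin{proof}
Suppose that for each $p\in[m]$ we select one of $x_p$ and $y_p$, and prescribe its first $S_p$ layers, where $0\le S_p\le S$. Expose the variables $r_{s,p,q}$ in increasing order of $s$. When we reach layer $s$, all the numbers $z_s(x_q)$ are known, so by \eqref{eq:clique} each prescribed coordinate in this layer prescribes the value of its own variable $r_{s,p,q}$. Therefore all prescriptions are met with probability at most
\begin{equation}\label{eq:prescribe}
\prod_{p=1}^m\prod_{s=1}^{S_p}|R_s|^{-(m-1)}.
\end{equation}
An index $p$ with $S_p=S$ contributes a factor $1/(\rho M)$ to this product. An index with $S_p=S-1$ contributes at most $1/(\rho M')$, where
\[
M'=\prod_{s=1}^{S-1}(3N_s)^{m-1}=\prod_{s=2}^SN_s.
\]
Note that $M=(3^SN_1M')^{m-1}$.

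Now consider two vertices, which we may assume lie in different parts. If these parts are not $X_p$ and $Y_p$ for the same $p$, then \eqref{eq:prescribe}, together with the independent uniform choices in the other $t-2m$ parts, bounds the probability by $1/(\rho M)^2\le\lambda/M^2$.

It remains to consider prescribed values of both $x_p$ and $y_p$. These determine $z_s(x_q)=y_p^s(q)-x_p^s(q)$ for all $s$ and all $q\ne p$, and hence they determine the first $S-1$ layers of every $x_q$ with $q\neq p$. By \eqref{eq:prescribe}, the probability is at most
\[
\frac1{\rho M}\cdot\frac1{(\rho M')^{m-1}}=\frac{(3^SN_1)^{m-1}}{\rho^mM^2}=\frac{\lambda}{M^2}.\qedhere
\]
\end{proof}

\begin{remark}
Once the vertices $x_q$ with $q\neq p$ are known, $y_p$ is a translate of $x_p$. This is the source of rigidity. But the translation vector is itself spread out, so the pair $(x_p,y_p)$, viewed alone, can take almost $M^2$ values. This is what will keep the host far from $F$-free.
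\end{remark}

\subsection{Locked graphs are hard}\label{subsec:collapse}
The following lemma is the heart of the proof.

\begin{lemma}\label{lem:collapse}
Every homomorphism $\varphi:F\to\Gamma$ is constant on each of the intervals $A_1,B_1,\dots,A_m,B_m$.
\end{lemma}
\begin{proof}
The sets $\varphi^{-1}(V_1),\dots,\varphi^{-1}(V_t)$ partition $V(F)$ into independent intervals, in this order. As $t=\chi_<(F)$ and $F$ is uniquely colorable, they are $W_1,\dots,W_t$. In particular, $\varphi(A_p)\subseteq X_p$ and $\varphi(B_p)\subseteq Y_p$ for all $p$.

We show by induction on $s$ that for every $p$, the vertices of $\varphi(A_p)$ agree in their first $s$ layers, and so do the vertices of $\varphi(B_p)$. For $s=0$ there is nothing to prove, and the case $s=S$ is the lemma. Let $s\geq 1$ and assume the statement for $s-1$. Then for every $q$, the function $z_s$ takes a single value $\zeta_q$ on $\varphi(A_q)$.

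Fix $p$, let $\zeta$ be the vector $(\zeta_q)_{q\ne p}$, and put
\[
a=\varphi(\min A_p),\quad a'=\varphi(\max A_p),\quad b=\varphi(\max B_p),\quad b'=\varphi(\min B_p).
\]
By Definition~\ref{def:locked}, both $ab$ and $a'b'$ are edges of $\Gamma$, and each of $a,a',b,b'$ has a neighbor in $\varphi(A_q)$ for every $q\ne p$. Lemma~\ref{lem:triangle}, applied to both edges and all $q\ne p$, gives
\begin{equation}\label{eq:translate}
b^s=a^s+\zeta,\qquad (b')^s=(a')^s+\zeta.
\end{equation}
We have $a\le a'$, and these two vertices agree in their first $s-1$ layers, so $a^s\le(a')^s$. In the same way, $(b')^s\le b^s$. The lexicographic order on integer vectors is invariant under translation, so by \eqref{eq:translate} both inequalities are equalities. Thus $a$ and $a'$ agree in their first $s$ layers. Every vertex of $\varphi(A_p)$ lies between $a$ and $a'$, and so shares these layers. The same reasoning applies to $\varphi(B_p)$, which completes the induction.
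\end{proof}

\begin{lemma}\label{lem:blowup}
For every $n\ge k^2M$, there is an $n$-vertex ordered graph $G$ that is $\frac1{4k^4\lambda}$-far from $F$-free and has at most $n^k/M$ copies of $F$.
\end{lemma}
\begin{proof}
Let $h=\lfloor n/(tM)\rfloor$. Since $t\le k$, we have $h\ge k$ and $h\ge n/(2kM)$. Obtain $G$ from $\Gamma$ by replacing each vertex with a block of $h$ or $h+1$ consecutive vertices, so that there are $n$ in total, and each edge with a complete bipartite graph.

A copy of $F$ in $G$ projects to a homomorphism $F\to\Gamma$. By Lemma~\ref{lem:collapse}, the copy places the two distinct vertices $\min A_1$ and $\max A_1$ in the same block. So there are at most $n^{k-1}h\le n^k/M$ copies.

Next, we define a random copy of $F$ in $G$. Sample $K$. For each $i\in[t]$, independently choose a uniformly random set of $|W_i|$ vertices from the block that replaces the vertex of $K$ in $V_i$, and map $W_i$ onto this set in increasing order. This is a copy of $F$, because the $W_i$ are independent intervals and $K$ is a clique. By Lemma~\ref{lem:spread}, it uses any given edge of $G$ with probability at most
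\[
\frac{\lambda}{M^2}\cdot\left(\frac kh\right)^2\le\frac{4k^4\lambda}{n^2}.
\]
Hence, if fewer than $n^2/(4k^4\lambda)$ edges are deleted, the random copy survives with positive probability.
\end{proof}

It only remains to choose the parameters.

\begin{lemma}\label{lem:hard}
Every $2$-locked ordered graph is $\frac32$-hard, and every $3$-locked ordered graph is $2$-hard.
\end{lemma}
\begin{proof}
For $m\in\{2,3\}$, Theorem~\ref{thm:behrend} and \eqref{eq:lambda} give
\[
\log\lambda=O\Big(S+\log N_1+\sum_{s=1}^S\sqrt{\log N_s}\Big).
\]

If $m=2$, take $N_1=2^{S^2}$, so that $N_s=3^{s-1}2^{S^2}$. Then $\log\lambda\le C_1S^2$ for an absolute constant $C_1$, while $M\ge2^{S^3}$. Given a small $\eps>0$, let $S$ be the largest integer with $4k^4e^{C_1S^2}\le1/\eps$. Then $S^2=\Omega(\log(1/\eps))$, and so $\log M=\Omega(\log^{3/2}(1/\eps))$.

If $m=3$, take $N_1=2$. Now $N_{s+1}=9N_s^2$, so that $9N_s=18^{2^{s-1}}$. Then $\log\lambda\le C_22^{S/2}$ for an absolute constant $C_2$, while $M\ge(3N_S)^2\ge18^{2^{S-1}}$. Let $S$ be the largest integer with $4k^4\exp(C_22^{S/2})\le1/\eps$. Then $2^{S/2}=\Omega(\log(1/\eps))$, and so $\log M=\Omega(\log^2(1/\eps))$.

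In both cases, the graph from Lemma~\ref{lem:blowup} is $\eps$-far from $F$-free and has at most $n^k/M$ copies of $F$.
\end{proof}

Theorems~\ref{thm:path} and~\ref{thm:more} follow from Lemma~\ref{lem:hard} and Proposition~\ref{prop:examples}.

\section{Proof of Proposition \ref{prop:examples}}\label{sec:examples}
We describe a partition into intervals by its \emph{cuts}, each of which lies between two consecutive vertices. The intervals are independent exactly when there is a cut between the endpoints of every edge. In particular, an edge joining two consecutive vertices forces a cut.

\begin{proof}[Proof of \ref{it:expath}]
The intervals
\[
B_1=\{1,2\},\quad A_1=\{3,4,5\},\quad A_2=\{6,7,8,9\},\quad B_2=\{10,11\}
\]
are independent, and the edges $\{2,3\}$, $\{5,6\}$ and $\{9,10\}$ force all three cuts. So the path is uniquely colorable, with these color classes. For $p=1$, condition \ref{it:nested} is given by the edges $\{2,3\}$ and $\{1,5\}$, and the vertices $1,2,3,5$ have the respective neighbors $7,8,9,6$ in $A_2$. For $p=2$, it is given by the edges $\{6,11\}$ and $\{9,10\}$, and the vertices $6,9,10,11$ have the respective neighbors $5,3,4,4$ in $A_1$.
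\end{proof}

\begin{proof}[Proof of \ref{it:exnine}]
Contracting the nine paths leaves a forest, which is bipartite. Hence five of the paths have no edges between them. Each of them is an induced path, as there are no cycles. Label the vertices of four of these paths, in the sequence in which they are traversed, by
\[
(10,1,8,11),\qquad(12,2,3,13),\qquad(4,9,16,5),\qquad(6,14,15,7),
\]
and let the fifth be $(u_1,u_2,u_3,u_4)$. Split the vertices other than $1,\dots,16,u_1$ into two independent sets $U$ and $U'$ with $u_2\in U$. Then $u_3\in U'$ and $u_4\in U$. Order the forest by listing first $1,\dots,16,u_1$, then $U$, and then $U'$, where $U$ begins with $u_2$ and ends with $u_4$, and $U'$ begins with $u_3$. The six intervals
\[
\{1,2\},\quad\{3,\dots,8\},\quad\{9,\dots,14\},\quad\{15,16,u_1\},\quad U,\quad U'
\]
are independent. Four of the five cuts are forced by the edges $\{2,3\}$, $\{14,15\}$, $u_1u_2$ and $u_4u_3$. The edges $\{4,9\}$ and $\{8,11\}$ require at least one more cut, and the only cut that serves both lies between $8$ and $9$. So the forest is uniquely colorable.

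Take $B_1=\{1,2\}$, $A_1=\{3,\dots,8\}$, $A_2=\{9,\dots,14\}$ and $B_2=\{15,16\}$. The middle edges of the four labeled paths give condition \ref{it:nested}, and their other edges give condition \ref{it:neighbors}.
\end{proof}

\begin{proof}[Proof of \ref{it:exforty}]
Take sets with $|A_p|=10$ and $|B_p|=2$ for $p\in[3]$, and four more vertices, ordered as
\[
A_1<B_1<u_1<v_1<A_2<B_2<u_2<v_2<A_3<B_3.
\]
Add the six edges required by condition \ref{it:nested}, and the edges $u_1v_1$ and $u_2v_2$. For each $q$, condition \ref{it:neighbors} asks eight vertices to have a neighbor in $A_q$; match them to the eight vertices of $A_q$ other than its first and last. The resulting graph is a disjoint union of six trees on six vertices and two edges. The intervals $A_1$, $B_1\cup\{u_1\}$, $\{v_1\}\cup A_2$, $B_2\cup\{u_2\}$, $\{v_2\}\cup A_3$ and $B_3$ are independent, and each of the five cuts is forced by an edge between consecutive vertices. So this forest is $3$-locked.
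\end{proof}

\section{Proof of Theorem \ref{thm:stars}}\label{sec:stars}
Let $F$ be an ordered star forest on $[k]$. In every component that has an edge, fix a vertex adjacent to all the others. We call it a \emph{center}, and we call the others its \emph{leaves}. Let $0<\eps\le\frac12$, and let $G$ be an $n$-vertex ordered graph that is $\eps$-far from $F$-free. We will find intervals $J_1<\dots<J_k$ such that each component of $F$ has many embeddings that put each of its vertices $v$ in $J_v$. These embeddings can then be combined freely.

Put $b=2(4k)^k$ and $j=\lceil b\log(16/\eps)\rceil$, and let $L$ be the least integer with $2^L>(4k/\eps)\,b^{k^2(j+1)+k}$. Define
\[
\beta=\frac{\eps}{2k}\,(4k)^{-kL}\,b^{-k^2(j+1)},\qquad\gamma=\frac{\eps}{8b^L}.
\]
By the choice of $b$ and $L$, we have $L>k$ and
\begin{equation}\label{eq:beta}
\beta>2b^{k-L}.
\end{equation}
Both $j$ and $L$ are $O_k(\log(1/\eps))$, so $\beta$, $\gamma$ and $b^{-L}$ are all at least $\eps^{O_k(1)}$. If $n<2b^L$, then a single copy of $F$ is enough to prove the theorem, so we assume that $n\ge2b^L$.

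Identify $V(G)$ with $\{0,\frac1n,\dots,\frac{n-1}n\}$. For $0\le\ell\le L$, a \emph{cell of depth $\ell$} is an interval $[ib^{-\ell},(i+1)b^{-\ell})$, where $i$ is an integer with $0\le i<b^\ell$. It contains between $n/(2b^\ell)$ and $2n/b^\ell$ vertices. If $\ell<L$, its \emph{children} are the $b$ cells of depth $\ell+1$ inside it. A vertex $x$ \emph{sees} a cell if it has at least $\gamma n$ neighbors there. A cell of depth less than $L$ is \emph{deficient for $x$} if $x$ fails to see at least one of its children. Finally, an ordered pair $(x,y)$ of adjacent vertices is \emph{good} if at most $j$ of the cells containing $y$ are deficient for $x$. All these notions refer to the original graph $G$.

\begin{lemma}\label{lem:clean}
There is a family $\cC_0$ of at least $\eps n^2/(2k)$ edge-disjoint copies of $F$ in $G$ such that, for every edge $xy$ of each of them, both $(x,y)$ and $(y,x)$ are good.
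\end{lemma}
\begin{proof}
Fix $x$. We bound the number of neighbors $y$ for which $(x,y)$ is not good. At most $b^L\gamma n=\eps n/8$ neighbors lie in cells of depth $L$ that $x$ does not see. Any other such $y$ lies in a cell of depth $L$ which $x$ sees, and which is contained in more than $j$ cells that are deficient for $x$.

To count these cells, start from $[0,1)$ and move $L$ times to a uniformly random child. From a deficient cell we move to an unseen cell with probability at least $1/b$, and after that all cells we visit are unseen. So the probability of visiting more than $j$ deficient cells and ending in a seen cell is at most $(1-1/b)^j\le\eps/16$. The cells in question therefore contain at most $(\eps/16)b^L\cdot2n/b^L=\eps n/8$ vertices.

Summing over $x$, at most $\eps n^2/4$ edges have an orientation that is not good. Let $\cC_0$ be a maximal family of edge-disjoint copies of $F$ avoiding these edges. Deleting these edges and the edges of all members of $\cC_0$ makes $G$ $F$-free. Hence $\eps n^2/4+k|\cC_0|\ge\eps n^2$, which gives the bound.
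\end{proof}

We now run a process that maintains a non-empty family $\cC\subseteq\cC_0$ and cells $I_1,\dots,I_k$, any two of which are equal or disjoint, such that $\psi(v)\in I_v$ for all $\psi\in\cC$ and $v\in[k]$. Initially $\cC=\cC_0$ and every $I_v$ is $[0,1)$. A \emph{cluster} is a maximal set of vertices of $F$ having the same cell. To \emph{refine} a cluster is to replace $I_v$ by one of its children for each $v$ in the cluster, and to discard the copies that do not fit the new cells.

Suppose that all the $I_v$ have depth less than $L$. Call $\psi\in\cC$ \emph{irregular} if
\begin{enumerate}[label=(\Alph*)]
\item\label{it:split} for some cluster, $\psi$ maps two of its vertices into different children of its cell, or
\item\label{it:deficient} for some leaf $u$ with center $v$, the cell $I_u$ is deficient for $\psi(v)$.
\end{enumerate}
Let $\cC^*$ be the set of copies in $\cC$ that are not irregular. For a given cluster, call a child of its cell \emph{popular} if at least $|\cC^*|/(2b)$ members of $\cC^*$ map the cluster into that child. One step of the process goes as follows.

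\begin{enumerate}
\item Suppose that $|\cC^*|<|\cC|/2$. There are at most $k$ clusters and at most $k$ leaves, so at least $|\cC|/(4k)$ copies satisfy \ref{it:split} for the same cluster, or \ref{it:deficient} for the same leaf $u$. Keep only these copies. Then refine that cluster, or the cluster of $u$, choosing the children so that at least a $b^{-k}$ fraction of the copies remain.
\item Suppose that $|\cC^*|\ge|\cC|/2$, and that some cluster containing a center has fewer than $k$ popular children. The unpopular children account for at most half of $\cC^*$, so at least $|\cC^*|/(2k)\ge|\cC|/(4k)$ copies map the cluster into a single child. Refine the cluster by moving all of its vertices to this child.
\item If neither case applies, stop.
\end{enumerate}

\begin{lemma}\label{lem:process}
No cell ever reaches depth $L$, and the process stops with $|\cC|\ge\beta n^2$.
\end{lemma}
\begin{proof}
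Follow the process until it stops or some cell reaches depth $L$. Every step increases the sum of the depths, so there are at most $kL$ steps.

A step caused by \ref{it:split} increases the number of clusters, so there are fewer than $k$ such steps. Now fix a leaf $u$ with center $v$, and a copy $\psi$ in the final family. The steps caused by \ref{it:deficient} for $u$ involve distinct cells $I_u$, all of which contain $\psi(u)$ and are deficient for $\psi(v)$. Since $(\psi(v),\psi(u))$ is good, there are at most $j$ of them. So the first case occurs at most $k(j+1)$ times in all, and the final family satisfies
\[
|\cC|\ge|\cC_0|\,(4k)^{-kL}\,b^{-k^2(j+1)}\ge\beta n^2.
\]

Suppose that some $I_v$ has reached depth $L$. Of the $L$ steps that refined the cluster of $v$, fewer than $k$ were caused by \ref{it:split}. In each of the others, this cluster contained a center or a leaf. Considering the last of these steps, we find a non-isolated vertex $w$ of $F$ for which $I_w$ has depth at least $L-k$. As the copies are edge-disjoint, each vertex of $G$ is the image of $w$ in at most $n$ of them. Hence $|\cC|\le2b^{k-L}n^2$, contradicting \eqref{eq:beta}.
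\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stars}]
When the process stops, we have $|\cC^*|\ge\beta n^2/2$, and every cluster containing a center has at least $k$ popular children. In each cluster, assign to the vertices $v$ distinct children $J_v$ of their common cell, in increasing order. If the cluster contains a center, use only popular children. The cells of different clusters are disjoint, and they appear in the correct order because $\cC$ is non-empty. So $J_1<\dots<J_k$.

Let $v$ be a center. Since $J_v$ is popular, at least $\beta n^2/(4b)$ copies $\psi\in\cC^*$ have $\psi(v)\in J_v$. By edge-disjointness, they give at least $\beta n/(4b)$ different vertices $x=\psi(v)$. For each such $x$ and each leaf $u$ of $v$, the cell $I_u$ is not deficient for $x$, so $x$ has at least $\gamma n$ neighbors in $J_u$. Finally, if $v$ is isolated, then $J_v$ contains at least $n/(2b^L)\ge\gamma n$ vertices.

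Choose the images of the centers first, and then the images of all other vertices. Every such choice is a copy of $F$, because $J_1<\dots<J_k$. The number of copies is therefore at least
\[
\left(\min\left\{\frac{\beta}{4b},\gamma\right\}\right)^kn^k\ge\eps^{O_k(1)}n^k.\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}
Having a forest as its core is necessary for an ordered graph to have polynomial removal \cite{GT}, and we have shown that it is not sufficient. It is not clear what should replace Conjecture~\ref{conj:GT}.

\begin{problem}
Which ordered forests have polynomial removal? In particular, does a uniformly random ordering of a long path have it with high probability?
\end{problem}

All of our counterexamples have interval chromatic number at least $4$, because Definition~\ref{def:locked} uses at least two pairs of color classes, each supplying the translation vector for another. We do not know whether there is a counterexample with interval chromatic number $3$, nor whether $11$ is the smallest possible number of vertices.

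There is also a quantitative question. For $m=2$ the layers of our construction all have nearly the same size, and the factor $N_1$ in \eqref{eq:lambda} limits us to $\alpha=\frac32$. For $m=3$ the layers can start small and grow quickly, but a $3$-locked graph has vertices of degree at least $3$. It would be interesting to decide whether some ordered path is $2$-hard.

\end{document}
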